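\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hst}{\mathcal H^*}
\newcommand{\I}{\mathbf I}
\newcommand{\Suc}{\mathbf S}
\newcommand{\Fix}{\boldsymbol\Theta}
\newcommand{\Eq}{\mathbf{Eq}}
\newcommand{\Chk}{\mathbf{Chk}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\leob}{\sqsubseteq_{\Hst}}
\newcommand{\eqob}{\equiv_{\Hst}}
\newcommand{\tle}{\trianglelefteq}

\title{On the characterization of models of $\Hst$:\\ Removing approximability}
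\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breuvart proved that an extensional K-model is fully abstract for head normalization, that is, has the theory $\Hst$, if and only if it is hyperimmune, provided that the model is approximable. We remove both this proviso and the restriction to K-models. A non-trivial reflexive continuous domain is fully abstract if and only if it is hyperimmune. The same holds in the stable, hypercoherence and relational semantics.

We also show that every reflexive cpo that identifies terms with the same B\"ohm tree is approximable. This proves Breuvart's conjecture that fully abstract K-models are approximable, and it implies that no reflexive cpo has the theory $\mathcal B\eta$.
\end{abstract}

\section*{Introduction}

Hyland \cite{Hyl76} and Wadsworth \cite{Wad76} showed that two $\lambda$-terms are equal in Scott's $D_\infty$ exactly when no context separates them by head normalization. The resulting theory, $\Hst$, has many other models. Their method was later extended to whole families of them \cite{Gou95,DFH99,Man09}, giving sufficient conditions for full abstraction.

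The first necessary and sufficient condition is due to Breuvart \cite{Bre16,Bre18a}. He proved that an extensional and \emph{approximable} K-model is fully abstract if and only if it is \emph{hyperimmune}. Approximability says that a term denotes the supremum of the finite parts of its B\"ohm tree. Hyperimmunity says that no infinite descent through the arguments of a type is recursively bounded. Breuvart, Manzonetto and Ruoppolo \cite{BMR18} obtained the analogous result for relational graph models, all of which are approximable.

In Scott's semantics approximability is a real hypothesis, which fails for instance in Park's model \cite{Par76}. It is established by a normalization argument, and the available criteria for it \cite{Bre18b}, or for the weaker property of sensibility \cite{DDGH26}, are sufficient conditions. Breuvart conjectured that fully abstract K-models are approximable \cite[Section~2]{Bre16}. His theorem also leaves open whether a hyperimmune K-model must be approximable, or even sensible.

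In this article we answer both questions positively, for a much larger class of models. We express hyperimmunity without reference to types: the identity must be the limit of the truncations of its recursive $\eta$-expansions. Theorem~\ref{th:main} then states that, for every non-trivial reflexive continuous domain,
\[
\text{hyperimmune}\iff\text{inequationally fully abstract}\iff\text{fully abstract}.
\]
Neither approximability nor extensionality is assumed. This covers K-models, filter models that represent all continuous functions, and reflexive Scott domains. The same proof covers the stable, hypercoherence and relational semantics.

Part of the argument needs no continuity of the underlying order. In an arbitrary reflexive cpo, identifying terms with the same B\"ohm tree already implies approximability (Theorem~\ref{th:bohm}). Hence the fully abstract reflexive cpos are exactly the non-trivial ones that are hyperimmune and identify such terms (Theorem~\ref{th:cpo}). We do not know whether the last condition is redundant for cpos that are not continuous. As a by-product, the theory $\mathcal B\eta$, for which no denotational model was known \cite{IMP19}, has none in any of these semantics (Corollary~\ref{cor:beta}).

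The proof has two new steps. The first shows that a single equation between terms with the same B\"ohm tree forces the fixpoint combinator to compute least fixpoints. The closest result we know is Simpson's \cite{Sim93}: dinaturality singles out the least fixpoint operator in many categories of domains, but not in categories of continuous lattices. Our equation uses a loop that compares a counter with itself, and it works for lattices too.

The second step derives approximability from hyperimmunity. A truncated $\eta$-expansion controls only finitely many arguments of a function, whereas a computation may use arbitrarily many. We show that a finitary approximation of the model can only see a bounded number of levels in these truncations, however wide they are. We can therefore normalize a labelled term first, and choose the width afterwards.

The remaining tools are known. Labelled reduction comes from \cite{Hyl76,Wad76}, and we normalize our variant by hereditary substitution \cite{WCPW02}. Our form of hyperimmunity resembles the minimal invariance of recursive domains \cite{Pit96}. The terms $\mathbf J_g$ of Section~\ref{sec:converse} and the use of a recursive bound on the width of a B\"ohm tree are Breuvart's \cite{Bre16}; see also \cite{BMR18}.

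\section{Preliminaries and result}

\subsection{Preliminaries}

\subsubsection{Domains}

A \emph{cpo} is a directed complete poset with a least element $\bot$. We write $\dn x$ for the set of elements below $x$, and $\ll$ for the way-below relation. A \emph{domain} is a cpo in which each $x$ is the directed supremum of the elements $b\ll x$. In a domain the sets $\{x\mid b\ll x\}$ are Scott-open.

An \emph{L-domain} is a domain in which each $\dn x$ is a complete lattice. If $A\subseteq\dn u$ and $u\le v$, the suprema of $A$ in $\dn u$ and in $\dn v$ then coincide. An \emph{FS-domain} is a domain whose identity is the supremum of a directed set of continuous maps $\delta$, each admitting a finite set $F$ such that
\begin{equation}\label{eq:fs}
\forall x\ \exists m\in F,\qquad \delta(x)\le m\le x .
\end{equation}

\begin{proposition}[Jung \cite{Jun90}]\label{prop:jung}
A Cartesian closed full subcategory of the category of domains and continuous maps consists only of FS-domains or only of L-domains.
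\end{proposition}

\subsubsection{$\lambda$-calculus}

We follow \cite{Bar84}. We write $\I$ for $\lambda x.x$, $\num n$ for the Church numerals, $\Suc$ for the successor and $\Fix$ for Turing's combinator, so that $\Fix f=_\beta f(\Fix f)$. We fix a closed term $\Eq$ such that $\Eq\,\num i\,\num j\,a\,b$ converts to $a$ if $i=j$ and to $b$ otherwise.

A term is \emph{solvable} if it has a head normal form. Equivalently, its closure applied to suitable arguments converts to $\I$. We write $M\leob N$ if every context that makes $M$ solvable makes $N$ solvable, and $\eqob$ for the induced equivalence.

The \emph{B\"ohm tree} $\BT(M)$ is $\bot$ if $M$ is unsolvable. It is $\lambda\vec x.y\,\BT(M_1)\cdots\BT(M_l)$ if $M$ head reduces to $\lambda\vec x.y\,M_1\cdots M_l$. The \emph{truncations} of a tree $T$ of this shape are the finite terms
\[
T^{[0]}:=\bot,\qquad \bot^{[k]}:=\bot,\qquad
(\lambda\vec x.y\,T_1\cdots T_l)^{[k+1]}:=\lambda\vec x.y\,T_1^{[k]}\cdots T_l^{[k]} ,
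\]
and $M^{[k]}$ stands for $\BT(M)^{[k]}$. We write $U\subseteq V$ if $U$ is obtained from $V$ by replacing subtrees by $\bot$. Finally, $\succeq$ is the greatest relation such that $U\succeq T$ implies $U=T=\bot$ or
\[
T=\lambda x_1\dots x_n.y\,T_1\cdots T_l,\qquad U=\lambda x_1\dots x_{n+m}.y\,U_1\cdots U_{l+m},
\]
where $x_{n+1},\dots,x_{n+m}$ are fresh for $T$, $U_i\succeq T_i$ for $i\le l$, and $U_{l+i}\succeq x_{n+i}$ for $1\le i\le m$.

\begin{proposition}[{\cite[Theorem~19.2.9]{Bar84}}]\label{prop:hw}
$M\leob N$ if and only if there are trees $U,V$ with $\BT(M)\preceq U\subseteq V\succeq\BT(N)$.
\end{proposition}

In particular $\BT(M)\succeq\BT(N)$ implies $M\eqob N$. Inspecting the roots of $U$ and $V$ gives the following.

\begin{corollary}\label{cor:step}
Let $M\leob N$, where $M$ head reduces to $\lambda x_1\dots x_n.y\,M_1\cdots M_l$. Then $N$ head reduces to some $\lambda x_1\dots x_{n'}.y\,N_1\cdots N_{l'}$ with $n-l=n'-l'$. After $\eta$-expanding the shorter of these two forms at the root, corresponding arguments satisfy $M_i\leob N_i$.
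\end{corollary}

\begin{proposition}\label{prop:def}
Let $n\mapsto R_n$ be a partial recursive function into closed terms. There is a closed term $R$ such that $R\,\num n=_\beta R_n$ when $R_n$ is defined, and $R\,\num n$ is unsolvable otherwise.
\end{proposition}
\begin{proof}
By \cite[\S8.4]{Bar84}, there is $F$ such that $F\,\num n$ converts to the code of $R_n$ when it is defined, and is unsolvable otherwise. By \cite[\S8.1]{Bar84}, there is a term $\mathbf E$ mapping the code of any closed term to that term. Take $R:=\lambda c.\,F\,c\,\I\,\I\,(\mathbf E\,(F\,c))$.
\end{proof}

\subsection{Models}

\subsubsection{Reflexive objects}

We work in a \emph{cpo-enriched} Cartesian closed category. This means that homsets are cpos, that composition, pairing and currying are continuous, and that $\bot\circ f=\bot$ and $\mathrm{ev}\circ\langle\bot,f\rangle=\bot$. A \emph{model} is an object $D$ together with a retraction of $D$ onto $D\Rightarrow D$. Its \emph{points} are the morphisms $1\to D$.

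We allow points as constants in terms. A term with free variables among $x_1,\dots,x_n$ denotes a morphism $D^n\to D$ as usual. \emph{From now on, $M\le N$ and $M=N$ compare denotations}, and $\bigsqcup$ is a directed supremum of denotations. We use three standard facts freely:
\begin{itemize}
\item $M=_\beta N$ implies $M=N$;
\item $\bot\le M$ and $\bot\,M=\bot$;
\item contexts and substitutions preserve $\le$ and directed suprema.
\end{itemize}
A morphism $\delta:D\to D$ is also written for the point $\lambda x.\delta(x)$.

\begin{definition}
A model is \emph{non-trivial} if $\I\ne\bot$, and \emph{extensional} if $\I=\lambda ex.e\,x$. With $M,N$ ranging over terms without constants, the model
\begin{itemize}
\item \emph{respects B\"ohm trees} if $M=N$ whenever $M$ and $N$ have the same B\"ohm tree;
\item is \emph{approximable} if $M=\bigsqcup_kM^{[k]}$;
\item is \emph{fully abstract} if $M=N\iff M\eqob N$;
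\item is \emph{inequationally fully abstract} if $M\le N\iff M\leob N$.
\end{itemize}
\end{definition}

In every model $M^{[k]}\le M^{[k+1]}\le M$. Approximable models respect B\"ohm trees, and so do fully abstract ones. Extensional models validate $\eta$-conversion, hence $\lambda x.\bot=\bot$.

\subsubsection{Three classes of models}

\begin{definition}
A \emph{reflexive cpo} is a model in the category of cpos and Scott-continuous maps. It is a \emph{reflexive domain} if the cpo is a domain.

A model in any cpo-enriched Cartesian closed category is \emph{locally finite} if $\id_D$ is the supremum of a directed set of morphisms $\delta$, for each of which the sets
\[
\{\delta\circ d\mid d:1\to D\}\qquad\text{and}\qquad\{\delta\circ\rho\circ\delta\mid\rho\le\id_D\}
\]
are finite.
\end{definition}

\begin{example}
\begin{enumerate}
\item An \emph{extensional K-model} is given by a poset $W$ and an order isomorphism $(a,\alpha)\mapsto(a{\to}\alpha)$ from $\mathcal A_f(W)^{op}\times W$ to $W$. Here $\mathcal A_f(W)$ is the set of finite antichains, ordered by inclusion of their downward closures. The model consists of the downward closed subsets of $W$, with
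\[
X\,Y=\{\alpha\mid \exists a\subseteq Y,\ a{\to}\alpha\in X\}.
\]
It is a reflexive domain, as is every reflexive algebraic lattice or Scott domain.
\item Every model in the category of dI-domains and stable maps is locally finite. For a finite downward closed set $X$ of complete primes, let $\delta_X(x):=\bigvee\{p\in X\mid p\le x\}$. These maps have finite image, and they form a stably directed set with supremum the identity.
\item Every model in the hypercoherence semantics or in the relational semantics is locally finite. Take for $\delta_X$ the partial identity on a finite subset $X$ of the web. Then $\delta_X\circ d$ is a subset of $X$, and $\delta_X\circ\rho\circ\delta_X$ is the partial identity on a subset of $X$.
\end{enumerate}
\end{example}

\subsection{The result}

For a term $\rho$ and $j\ge0$, let
\[
E_j(\rho):=\lambda e\,x_1\dots x_j.\,e\,(\rho\,x_1)\cdots(\rho\,x_j).
\]
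For $g:\Nat\to\Nat$, define points $P^g_{n,k}$, increasing in $k$, by
\[
P^g_{n,0}:=\bot,\qquad P^g_{n,k+1}:=E_{g(n)}(P^g_{n+1,k}).
\]
Thus $P^g_{0,k}$ is the truncation at depth $k$ of the $\eta$-expansion of $\I$ that has width $g(n)$ at depth $n$. When $g$ is the constant $w$, we write $P^w_k$, so that $P^w_{k+1}=E_w(P^w_k)$.

\begin{definition}\label{def:hyp}
A model is \emph{hyperimmune} if $\I=\bigsqcup_kP^g_{0,k}$ for every total recursive function $g$.
\end{definition}

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item $E_{j+1}(\rho)\,M=_\beta\lambda y.\,E_j(\rho)\,(M\,(\rho\,y))$.
\item If $\I=\bigsqcup_kP^1_k$, the model is extensional.
\item In an extensional model, $\rho\le\I$ implies $E_{j+1}(\rho)\le E_j(\rho)\le\I$. In particular $P^g_{n,k}\le\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate. For (2), we have $\I=\bigsqcup_kE_1(P^1_k)=E_1(\I)=\lambda ex.e\,x$. For (3), bound $\rho\,x_{j+1}$ by $x_{j+1}$ and $\eta$-reduce, and note that $E_0(\rho)$ is $\I$.
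\end{proof}

Definition~\ref{def:hyp} extends the original one, which is the condition in the next statement.

\begin{proposition}\label{prop:K}
An extensional K-model is hyperimmune if and only if there are no recursive $g$ and sequence $(\alpha_n)_{n\ge0}$ in $W$ such that, for all $n$,
\begin{equation}\label{eq:chain}
\alpha_n=a_{n,1}{\to}\cdots{\to}a_{n,g(n)}{\to}\alpha_n'\qquad\text{and}\qquad\alpha_{n+1}\in a_{n,1}\cup\dots\cup a_{n,g(n)} .
\end{equation}
\end{proposition}
\begin{proof}
Fix $g$. Let $\alpha=a_1{\to}\cdots{\to}a_m{\to}\alpha'$ with $m=g(n)$, and let $\rho:=P^g_{n+1,k}$. Then
\[
\alpha\in P^g_{n,k+1}\,\dn\alpha
\iff\alpha'\in(\dn\alpha)\,(\rho\,\dn a_1)\cdots(\rho\,\dn a_m)
\iff\forall i,\ a_i\subseteq\rho\,\dn a_i .
\]
The map $X\mapsto\rho\,X$ is below the identity. It preserves unions, since it is constantly empty or uses $X$ only in head position. As $a_i$ is an antichain, an element $\beta\in a_i$ therefore lies in $\rho\,\dn a_i$ exactly when it lies in $\rho\,\dn\beta$.

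By induction on $k$, we get that $\alpha\in P^g_{n,k}\,\dn\alpha$ if and only if there is no sequence $\alpha=\alpha_n,\dots,\alpha_{n+k}$ whose consecutive elements satisfy \eqref{eq:chain}. Now $\I=\bigsqcup_kP^g_{0,k}$ means that each $\alpha$ lies in some $P^g_{0,k}\,\dn\alpha$. The sequences starting from $\alpha$ form a finitely branching tree, so K\"onig's lemma concludes.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $D$ be a non-trivial model that is a reflexive domain or is locally finite. The following are equivalent:
\begin{enumerate}
\item $D$ is hyperimmune,
\item $D$ is inequationally fully abstract,
\item $D$ is fully abstract.
\end{enumerate}
When they hold, $D$ is extensional and approximable.
\end{theorem}

By Proposition~\ref{prop:K}, the main theorem of \cite{Bre16} thus holds for all non-empty extensional K-models. The next two statements apply to arbitrary reflexive cpos.

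\begin{theorem}\label{th:bohm}
A reflexive cpo or a locally finite model respects B\"ohm trees if and only if it is approximable.
\end{theorem}

\begin{theorem}\label{th:cpo}
For a non-trivial reflexive cpo $D$, the following are equivalent:
\begin{enumerate}
\item $D$ is hyperimmune and respects B\"ohm trees,
\item $D$ is inequationally fully abstract,
\item $D$ is fully abstract.
\end{enumerate}
\end{theorem}

None of these theorems extends to all cpo-enriched categories.

\begin{example}\label{ex:ideal}
Take the natural numbers as objects. As morphisms $n\to m$, take the $m$-tuples of terms in $x_1,\dots,x_n$ modulo $\eqob$, ordered by $\leob$. Since $\Hst$ is extensional, this category is Cartesian closed with $(n\Rightarrow m)=m$. Replacing each homset by its ideal completion makes it cpo-enriched.

The object $1$ is then a model in which each term denotes its principal ideal, so it is inequationally fully abstract. The point $\I$ is compact, and by Corollary~\ref{cor:step} it is below no $P^1_k$. Hence the model is not hyperimmune. It is not approximable either, because the $P^1_k$ are the truncations of a term equivalent to $\I$ (Section~\ref{sec:converse}).
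\end{example}

\section{Proof}

Theorem~\ref{th:bohm} is proved in Section~\ref{sec:bohm}. Theorems~\ref{th:main} and~\ref{th:cpo} are then obtained as follows.
\begin{itemize}
\item $(1)\Rightarrow(2)$. The model is approximable, by Theorem~\ref{th:hypapp} in the first case and by Theorem~\ref{th:bohm} in the second. Theorem~\ref{th:fa} concludes. Extensionality is Lemma~\ref{lem:E}(2).
\item $(2)\Rightarrow(3)$ is immediate.
\item $(3)\Rightarrow(1)$ is Theorem~\ref{th:converse}.
\end{itemize}

\subsection{B\"ohm trees and approximation}\label{sec:bohm}

In this subsection $D$ is a reflexive cpo or a locally finite model.

\subsubsection{Least fixpoints}

Let $\Chk:=\lambda na.\,\Eq\,n\,n\,a\,\bot$. This check succeeds on every numeral: $\Chk\,\num m\,a=a$. It fails on any point $d$ lying below two numerals $\num i,\num j$ with $i\ne j$:
\begin{equation}\label{eq:fail}
\Chk\,d\,a\le\Eq\,\num i\,\num j\,a\,\bot=\bot .
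\end{equation}

\begin{lemma}\label{lem:guard}
$\Chk$ is the supremum of a directed set of points $t$, each satisfying $t\,\num m\,a=\bot$ for some $m$, where $a$ is a variable.
\end{lemma}
\begin{proof}
If $D$ is locally finite, take the points $t_\delta:=\lambda na.\,\Chk\,(\delta\,n)\,a$. By finiteness there are $i\ne j$ with $\delta\,\num i=\delta\,\num j$. This point is below both $\num i$ and $\num j$, so $t_\delta\,\num i\,a=\bot$ by \eqref{eq:fail}.

Let now $D$ be a reflexive cpo. Put $e(d,a):=\Chk\,d\,a$ for $d,a\in D$, and
\[
Z_m:=\{(d,a)\mid e(d,a)=\bot\ \text{ or }\ d\le\num n\text{ for some }n\ge m\}.
\]
We claim that $Z_m$ is Scott-closed. It is downward closed. Let $X\subseteq Z_m$ be directed. If $e$ is $\bot$ on $X$, it is $\bot$ on the supremum of $X$. Otherwise pick $(d_0,a_0)\in X$ with $e(d_0,a_0)\ne\bot$. Then $d_0\le\num n$ for some $n\ge m$, and by \eqref{eq:fail} for no other $n$. For $(d,a)\in X$ above $(d_0,a_0)$ we have $e(d,a)\ne\bot$, so $d$ is below a numeral, which must be $\num n$. Hence the first component of the supremum of $X$ is below $\num n$. This proves the claim.

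Let $e_m$ be $\bot$ on $Z_m$ and equal to $e$ elsewhere. By the claim $e_m$ is continuous, so it defines a point $t_m:=\lambda da.\,e_m(d,a)$, and $t_m\,\num m\,a=\bot$. The sequence $(e_m)_m$ is increasing. If $e(d,a)\neq\bot$, then $d$ is below at most one numeral, so $(d,a)\notin Z_m$ for large $m$. Hence $\bigsqcup_mt_m=\Chk$.
\end{proof}

\begin{proposition}\label{prop:lfp}
If $D$ respects B\"ohm trees, then $\Fix f=\bigsqcup_kf^k\bot$, and all unsolvable terms denote $\bot$.
\end{proposition}
\begin{proof}
Let $Q(t):=\Fix\,(\lambda un.\,f\,(t\,n\,(u\,(\Suc\,n))))$, so that
\begin{equation}\label{eq:loop}
Q(t)\,\num n=_\beta f\,(t\,\num n\,(Q(t)\,\num{n+1})).
\end{equation}
For a fresh variable $y$, the term $Q(\lambda na.\,\Eq\,n\,n\,a\,y)\,\num0$ has no constants, and its B\"ohm tree is $f(f(f\cdots))$. It is therefore equal to $\Fix f$ in $D$. Substituting $\bot$ for $y$ gives $Q(\Chk)\,\num0=\Fix f$.

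Let $t$ and $m$ be as in Lemma~\ref{lem:guard}. Since $t\le\Chk$, equation \eqref{eq:loop} gives $Q(t)\,\num n\le f\,(Q(t)\,\num{n+1})$ for all $n$. It also gives $Q(t)\,\num m=f\bot$. Thus $Q(t)\,\num0\le f^{m+1}\bot$. Taking the supremum over $t$ yields $\Fix f\le\bigsqcup_kf^k\bot$. Conversely $f^k\bot\le f^k(\Fix f)=\Fix f$.

Finally, an unsolvable term has the same B\"ohm tree as $\Fix\,\I$, and $\Fix\,\I=\bigsqcup_k\I^k\bot=\bot$.
\end{proof}

\subsubsection{From least fixpoints to approximation}

We rebuild every B\"ohm tree with one outer fixpoint whose unfoldings produce its successive levels. This is the usual way to $\lambda$-define a computable B\"ohm tree \cite[\S10.1]{Bar84}.

\begin{proof}[Proof of Theorem~\ref{th:bohm}]
Assume that $D$ respects B\"ohm trees. Fix an enumeration $x_1,x_2,\dots$ of the variables. Let $\langle m,N\rangle$ be the numeral coding a pair in which $N$ has its free variables among $x_1,\dots,x_m$.

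By Proposition~\ref{prop:def} there is a closed $R$ with the following two properties. If $N$ is unsolvable, so is $R\,\langle m,N\rangle$. If $N$ head reduces to $\lambda x_{m+1}\dots x_n.\,x_j\,N_1\cdots N_l$, then
\[
R\,\langle m,N\rangle=_\beta\lambda r\,x_1\dots x_n.\,x_j\,(r\,\langle n,N_1\rangle\,x_1\cdots x_n)\cdots(r\,\langle n,N_l\rangle\,x_1\cdots x_n).
\]
Let $\Phi:=\lambda rc.\,R\,c\,r$. Since $\Fix\Phi=_\beta\Phi\,(\Fix\Phi)$, the term $\Fix\,\Phi\,\langle m,N\rangle\,x_1\cdots x_m$ has the B\"ohm tree of $N$, by coinduction. Moreover
\[
(\Phi^k\bot)\,\langle m,N\rangle\,x_1\cdots x_m=N^{[k]}
\]
by induction on $k$. For unsolvable $N$ this uses $R\,\langle m,N\rangle=\bot$, which holds by Proposition~\ref{prop:lfp}. The same proposition now gives
\[
N=\Fix\,\Phi\,\langle m,N\rangle\,x_1\cdots x_m=\bigsqcup_k(\Phi^k\bot)\,\langle m,N\rangle\,x_1\cdots x_m=\bigsqcup_kN^{[k]} .\qedhere
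\]
\end{proof}

Let $\mathcal B\eta$ be the least $\lambda$-theory containing $\eta$-conversion and equality of B\"ohm trees. Let $\mathcal H^+$ be Morris's theory, which observes $\beta$-normal forms. Two terms are equal in $\mathcal H^+$ exactly when their B\"ohm trees have a common expansion $U$ for $\succeq$ in which every added subtree is finite \cite[Section~2]{IMP19}. The inclusion $\mathcal B\eta\subseteq\mathcal H^+$ is strict \cite[Lemma~16.4.4]{Bar84}.

\begin{corollary}\label{cor:beta}
A reflexive cpo or a locally finite model that satisfies $\mathcal B\eta$ satisfies $\mathcal H^+$. In particular its theory is not $\mathcal B\eta$.
\end{corollary}
\begin{proof}
The model is extensional, and it is approximable by Theorem~\ref{th:bohm}. Let $U\succeq\BT(M)$ with finite added subtrees. Each of these subtrees $\eta$-reduces to its head variable. By induction on $k$, we have $U^{[k]}\le M^{[k]}$, and $M^{[k]}\le U^{[k']}$ for all large $k'$. Hence $M=\bigsqcup_kU^{[k]}$, which depends only on $U$.
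\end{proof}

\subsection{Hyperimmunity implies full abstraction}

Throughout this subsection $D$ is extensional, which hyperimmunity guarantees by Lemma~\ref{lem:E}.

\subsubsection{Finitary points}

We will insert a point $\varepsilon\le\I$ at each application and each abstraction of a term. The following relation says that, between two occurrences of $\varepsilon$, an operation $\rho$ performed on the argument can be replaced by $\rho'$ without loss.

\begin{definition}
Let $\varepsilon,\rho,\rho'$ be points below $\I$. We write $\rho\tle_\varepsilon\rho'$ if, for variables $f,h,x$,
\begin{equation}\label{eq:tle}
\varepsilon\,\bigl(\lambda y.\,h\,(\varepsilon\,f\,(\rho\,y))\bigr)\,x\ \le\ h\,(f\,(\rho'\,x)).
\end{equation}
The point $\varepsilon$ is \emph{finitary} if the points below $\I$ can be coloured with finitely many colours so that $\rho\tle_\varepsilon\rho'$ whenever $\rho$ and $\rho'$ have the same colour.
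\end{definition}

Note that $\rho\tle_\varepsilon\rho'\le\rho''\le\I$ implies $\rho\tle_\varepsilon\rho''$.

\begin{lemma}\label{lem:finitary}
If $D$ is a reflexive domain or is locally finite, then $\I$ is the supremum of a directed set of finitary points.
\end{lemma}
\begin{proof}
The retracts of a reflexive domain $D$ are domains. They include $D\times D$ and $D\Rightarrow D$, so they form a Cartesian closed full subcategory. By Proposition~\ref{prop:jung}, $D$ is an FS-domain or an L-domain. There are thus three cases.

\emph{Locally finite models.} Let $\varepsilon_\delta:=\lambda fx.\,f\,(\delta\,x)$. These points form a directed set with supremum $\lambda fx.f\,x=\I$. The left side of \eqref{eq:tle} converts to $h\,(f\,(\delta\,(\rho\,(\delta\,x))))$. It therefore suffices that points of the same colour satisfy
\begin{equation}\label{eq:sandwich}
\delta\,(\rho\,(\delta\,x))\le\rho'\,x .
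\end{equation}
Colour $\rho$ by the morphism $x\mapsto\delta\,(\rho\,(\delta\,x))$. There are finitely many colours, and \eqref{eq:sandwich} holds because $\delta\le\id_D$.

\emph{FS-domains.} Use $\varepsilon_\delta$ again, with $\delta$ and $F$ as in \eqref{eq:fs}. Colour $\rho$ by $\{(m,m')\in F^2\mid m'\le\rho\,m\}$, and let $\rho'$ have the same colour. Given $x$, choose $m,m'\in F$ with $\delta\,x\le m\le x$ and $\delta\,(\rho\,m)\le m'\le\rho\,m$. Then $\delta\,(\rho\,(\delta\,x))\le m'\le\rho'\,m\le\rho'\,x$, which is \eqref{eq:sandwich}.

\emph{L-domains.} For a finite set $B\subseteq D$, let
\[
e_B(f,x):=\text{the supremum of }\{f\,b\mid b\in B,\ b\ll x\}\text{ in }\dn(f\,x).
\]
This supremum may be computed in any larger principal ideal, so $e_B$ is monotone. If $(f,x)$ is the directed supremum of the $(f_i,x_i)$, then eventually $x_i$ and $x$ have the same elements of $B$ way below them. Computing all suprema in $\dn(f\,x)$ shows that $e_B$ is continuous. The points $\varepsilon_B:=\lambda fx.\,e_B(f,x)$ increase with $B$. Their supremum is $\lambda fx.f\,x=\I$, because $f\,x=\bigsqcup_{b\ll x}f\,b$.

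Colour $\rho$ by $\{(a,b)\in B^2\mid b\ll\rho\,a\}$, and let $\rho'$ have the same colour. For $a\in B$, the element $\varepsilon_B\,f\,(\rho\,a)$ is the supremum in $\dn(f\,a)$ of the $f\,b$ with $b\in B$ and $b\ll\rho'a$. Hence $\varepsilon_B\,f\,(\rho\,a)\le f\,(\rho'a)$.

Put $G:=\lambda y.\,h\,(\varepsilon_B\,f\,(\rho\,y))$. Since $G\,x\le h\,(f\,x)$, the element $\varepsilon_B\,G\,x$ is the supremum in $\dn(h\,(f\,x))$ of the $G\,a$ with $a\in B$ and $a\ll x$. Each of them satisfies
\[
G\,a\le h\,(f\,(\rho'a))\le h\,(f\,(\rho'x))\le h\,(f\,x).
\]
This proves \eqref{eq:tle}.
\end{proof}

Relative to a finitary point, the sequence $P^w_0,\dots,P^w_i$ can be shortened to a length that depends neither on $i$ nor on $w$.

\begin{lemma}\label{lem:short}
Let $\varepsilon$ be finitary with $K$ colours. For all $w$ and $i$ there are points $\rho_0,\dots,\rho_K\le\I$ such that
\[
\rho_K=P^w_i,\qquad\rho_0\tle_\varepsilon\bot,\qquad\rho_{k+1}\tle_\varepsilon E_w(\rho_k)\quad(k<K).
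\]
\end{lemma}
\begin{proof}
Let $\mu(n)$ be the least index $m$ such that $P^w_m$ has the colour of $P^w_n$. The function $\mu$ takes at most $K$ values. Define
\[
i_K:=i,\qquad i_k:=\max(\mu(i_{k+1})-1,\,0),\qquad\rho_k:=P^w_{i_k}.
\]
If $\mu(i_{k+1})>0$, then $\rho_{k+1}$ has the colour of $P^w_{i_k+1}=E_w(\rho_k)$, and $\mu(i_k)\le i_k<\mu(i_{k+1})$. If $\mu(i_{k+1})=0$, then $\rho_{k+1}\tle_\varepsilon\bot\le E_w(\rho_k)$, and $\mu(i_k)=0$.

So the $K+1$ numbers $\mu(i_K),\dots,\mu(i_0)$ decrease strictly until they reach $0$. As there are at most $K$ values, $\mu(i_0)=0$. Hence $\rho_0$ has the colour of $\bot$.
\end{proof}

\subsubsection{A labelled calculus}

\begin{definition}
\emph{Labelled terms} are given, for $k\in\Nat$, by
\[
L::=x\mid\bot\mid L\,L\mid\lambda^kx.L\mid L^k .
\]
Reduction is the closure under contexts of the rules
\begin{gather*}
(\lambda^{k+1}x.L)\,L'\to\bigl(L[L'^{\,k}/x]\bigr)^{k+1},\qquad
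(\lambda^kx.L)^l\to\lambda^{\min(k,l)}x.L,\\
\lambda^0x.L\to\bot,\qquad\bot^k\to\bot,\qquad\bot\,L\to\bot .
\end{gather*}
The \emph{normal} terms $V$ and the \emph{neutral} terms $H$ are
\[
V::=\bot\mid H\mid\lambda^{k+1}x.V,\qquad H::=x\mid H\,V\mid H^k .
\]
The \emph{degree} of $\lambda^kx.V$ is $k$. Other normal terms have degree $0$.
\end{definition}

Unlike in the Hyland--Wadsworth calculus, the first rule lowers the label of the argument but keeps that of the result. Normal forms still exist.

\begin{lemma}\label{lem:wn}
Every labelled term reduces to a normal term.
\end{lemma}
\begin{proof}
By inspection:
\begin{itemize}
\item[$(C)$] If $V$ is normal, then $V^l$ reduces to a normal term of degree at most $\min(l,\deg V)$.
\end{itemize}
We prove the following two claims, for normal $V$ and $W$, by induction on $k$.
\begin{itemize}
\item[$(A_k)$] If $\deg V\le k$, then $V\,W$ reduces to a normal term of degree at most $k$.
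\item[$(S_k)$] If $\deg W\le k$, then $V[W/x]$ reduces to a normal term, which has degree at most $k$ when $V$ is neutral.
\end{itemize}
Claim $(A_k)$ is clear when $V$ is $\bot$ or neutral. Otherwise $V$ is $\lambda^{l+1}x.V'$ with $l<k$, and $V\,W\to(V'[W^l/x])^{l+1}$. By $(C)$, the term $W^l$ reduces to a normal $W'$ of degree at most $l$. By $(S_l)$, the term $V'[W'/x]$ reduces to a normal term, and $(C)$ concludes.

Claim $(S_k)$ follows by induction on $V$. Variables, $\bot$ and abstractions are immediate. For $H^l$, use the induction hypothesis and $(C)$. For $H\,V'$, the induction hypothesis reduces $H[W/x]$ to a normal term of degree at most $k$, and $V'[W/x]$ to a normal term. Then $(A_k)$ applies.

The lemma follows by induction on the term, using $(C)$ and the claims $(A_k)$.
\end{proof}

We write $|L|$ for $L$ with its labels erased.

\begin{lemma}\label{lem:erase}
Let $L$ be obtained by labelling the abstractions of a term $M$ without constants. If $L$ reduces to a normal term $V$, then $|V|\le M^{[k]}$ for some $k$.
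\end{lemma}
\begin{proof}
Call $A$ a \emph{prefix} of $N$ if $A$ is obtained from $N$ by replacing subterms by $\bot$. If $L_1\to L_2$ and $|L_1|$ is a prefix of $N$, then $|L_2|$ is a prefix of some $N'=_\beta N$. Indeed, for the first rule we contract the corresponding redex of $N$. The other rules leave the erasure unchanged or replace one of its subterms by $\bot$. So $|V|$ is a prefix of a term $N$ with the same B\"ohm tree as $M$.

We show by induction on $V$ that $|V|\le N^{[k]}$ for large $k$ whenever $|V|$ is a prefix of $N$. If $|V|$ has the form $\lambda\vec x.\bot$, it denotes $\bot$. Otherwise it has the form $\lambda\vec x.y\,|V_1|\cdots|V_l|$ with each $V_i$ normal. Then $N$ has the form $\lambda\vec x.y\,N_1\cdots N_l$, where $|V_i|$ is a prefix of $N_i$, and the induction hypothesis applies.
\end{proof}

\subsubsection{Hyperimmunity implies approximation}

Only constant functions $g$ are needed for this step.

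\begin{theorem}\label{th:hypapp}
Let $D$ be a reflexive domain or a locally finite model. If $\I=\bigsqcup_iP^w_i$ for every $w\in\Nat$, then $D$ is approximable.
\end{theorem}
\begin{proof}
The model is extensional by Lemma~\ref{lem:E}(2). For a term $M$ without constants and points $u,v$, define $M\{u,v\}$ by
\begin{gather*}
x\{u,v\}:=x,\qquad (M\,N)\{u,v\}:=u\ M\{u,v\}\ N\{u,v\},\\
(\lambda x.M)\{u,v\}:=v\,\bigl(u\,(\lambda x.M\{u,v\})\bigr).
\end{gather*}
This is continuous in $u$ and $v$, and $M\{\I,\I\}=_\beta M$. By Lemma~\ref{lem:finitary}, it suffices to show that for each finitary $\varepsilon$ we have $M\{\varepsilon,\I\}\le M^{[k]}$ for some $k$.

Let $\varepsilon$ have $K$ colours. Let $L_0$ be $M$ with the label $K+1$ on every abstraction. By Lemma~\ref{lem:wn} there is a reduction
\[
L_0\to L_1\to\dots\to L_w
\]
with $L_w$ normal. All labels occurring in it are at most $K+1$. We use its length $w$ as the width, and prove that
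\begin{equation}\label{eq:goal}
M\{\varepsilon,P^w_{i+1}\}\le|L_w|\qquad\text{for every }i.
\end{equation}
Taking the supremum over $i$ then gives $M\{\varepsilon,\I\}\le|L_w|$, and Lemma~\ref{lem:erase} concludes.

Fix $i$, and take $\rho_0,\dots,\rho_K$ from Lemma~\ref{lem:short}. For $j\le w$ and $k\le K$, put
\[
q^j_0:=\bot,\qquad q^j_{k+1}:=E_j(\rho_k).
\]
By Lemma~\ref{lem:E}(3), these points are below $\I$ and decrease with $j$. By Lemma~\ref{lem:short} we have $\rho_k\tle_\varepsilon q^w_k$, hence
\begin{equation}\label{eq:key}
\rho_k\tle_\varepsilon q^j_k\qquad(j\le w,\ k\le K).
\end{equation}
Translate labelled terms into terms with constants by $\tau_j(x):=x$, $\tau_j(\bot):=\bot$ and
\begin{gather*}
\tau_j(L\,L'):=\varepsilon\ \tau_j(L)\ \tau_j(L'),\qquad\tau_j(L^k):=q^j_k\ \tau_j(L),\\
\tau_j(\lambda^kx.L):=q^j_k\,\bigl(\varepsilon\,(\lambda x.\tau_j(L))\bigr).
\end{gather*}
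The translation commutes with substitution, and $\tau_{j+1}(L)\le\tau_j(L)\le|L|$.

We claim that $L\to L'$ implies $\tau_{j+1}(L)\le\tau_j(L')$ for $j<w$. By monotonicity of contexts, it suffices to check the rules at the root. The three rules producing $\bot$ are sound because $q^{j+1}_0=\bot$ and because $\varepsilon$ and the $q^{j+1}_k$ are below $\I$. The rule for $\min$ is sound because $q^j_l\,(q^j_k\,z)$ is below both $q^j_l\,z$ and $q^j_k\,z$.

For a redex $(\lambda^{k+1}x.A)\,B$, let $F:=\lambda x.\tau_{j+1}(A)$ and $N:=\tau_{j+1}(B)$. Then
\begin{align*}
\tau_{j+1}\bigl((\lambda^{k+1}x.A)\,B\bigr)
&=\varepsilon\,\bigl(E_{j+1}(\rho_k)\,(\varepsilon\,F)\bigr)\,N\\
&=\varepsilon\,\bigl(\lambda y.\,E_j(\rho_k)\,(\varepsilon\,F\,(\rho_k\,y))\bigr)\,N&&\text{by Lemma~\ref{lem:E}(1)}\\
&\le E_j(\rho_k)\,\bigl(F\,(q^j_k\,N)\bigr)&&\text{by \eqref{eq:key} and \eqref{eq:tle}}\\
&\le q^j_{k+1}\,\bigl(\tau_j(A)[\tau_j(B^k)/x]\bigr)\\
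&=\tau_j\bigl((A[B^k/x])^{k+1}\bigr).
\end{align*}
This proves the claim. Since $q^w_{K+1}=E_w(P^w_i)=P^w_{i+1}$, we obtain
\[
M\{\varepsilon,P^w_{i+1}\}=\tau_w(L_0)\le\tau_{w-1}(L_1)\le\dots\le\tau_0(L_w)\le|L_w| ,
\]
which is \eqref{eq:goal}.
\end{proof}

\subsubsection{Hyperimmunity and approximation imply full abstraction}

This step holds in every model. It is the one that needs non-constant recursive functions.

\begin{lemma}\label{lem:var}
If $D$ is hyperimmune and $x\leob N$ for a variable $x$, then $x\le N$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:step}, if $z\leob N'$ then $N'$ head reduces to some $\lambda z_1\dots z_m.\,z\,N_1\cdots N_m$ with $z_i\leob N_i$. Iterating from $N$, we see that $\BT(N)$ contains no $\bot$, so each of its levels is finite and computable. Let $g(n)$ be the largest number of abstractions in a node at depth $n$, or $0$ if there is no such node. The function $g$ is total recursive.

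We show by induction on $k$ that $P^g_{n,k}\,z\le N'$ for each pair $z\leob N'$ met at depth $n$. The case $k=0$ is clear. With the notation above we have $m\le g(n)$, so Lemma~\ref{lem:E}(3) gives
\[
P^g_{n,k+1}\,z\le E_m(P^g_{n+1,k})\,z=\lambda z_1\dots z_m.\,z\,(P^g_{n+1,k}\,z_1)\cdots(P^g_{n+1,k}\,z_m)\le N' .
\]
Hence $x=\bigsqcup_kP^g_{0,k}\,x\le N$.
\end{proof}

\begin{theorem}\label{th:fa}
A non-trivial, hyperimmune and approximable model is inequationally fully abstract.
\end{theorem}
\begin{proof}
Let $M\le N$, and let $C$ be a context with $C[M]$ solvable. Then $(\lambda\vec x.C[M])\,\vec A=_\beta\I$ for some $\vec x$ and $\vec A$, so $\I\le(\lambda\vec x.C[N])\,\vec A$. Unsolvable terms denote $\bot$ by approximability, and $\I\ne\bot$. Hence $(\lambda\vec x.C[N])\,\vec A$ is solvable, and so is $C[N]$. Thus $M\leob N$.

For the converse, by approximability it suffices to show that $M\leob N$ implies $M^{[k]}\le N$. We argue by induction on $k$. The claim is clear if $k=0$ or if $M$ is unsolvable. Otherwise take the notation of Corollary~\ref{cor:step}.

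If $n\ge n'$, then $N=\lambda x_1\dots x_n.y\,N_1\cdots N_l$ by extensionality, and $M_i^{[k-1]}\le N_i$ by the induction hypothesis. If $n<n'$, then by extensionality
\[
M^{[k]}=\lambda x_1\dots x_{n'}.\,y\,M_1^{[k-1]}\cdots M_l^{[k-1]}\,x_{n+1}\cdots x_{n'} .
\]
The induction hypothesis handles the first $l$ arguments. The others satisfy $x_{n+i}\leob N_{l+i}$, hence $x_{n+i}\le N_{l+i}$ by Lemma~\ref{lem:var}. In both cases $M^{[k]}\le N$.
\end{proof}

\subsection{Full abstraction implies hyperimmunity}\label{sec:converse}

Let $g$ be total recursive. By Proposition~\ref{prop:def} there is a closed term $G$ with $G\,\num n=_\beta\lambda u.E_{g(n)}(u)$ for all $n$. As in \cite{Bre16}, define
\[
\Phi_g:=\lambda un.\,G\,n\,(u\,(\Suc\,n)),\qquad\mathbf J_g:=\Fix\,\Phi_g .
\]
Then
\[
\mathbf J_g\,\num n=_\beta\lambda x\,x_1\dots x_{g(n)}.\,x\,(\mathbf J_g\,\num{n+1}\,x_1)\cdots(\mathbf J_g\,\num{n+1}\,x_{g(n)}).
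\]
By coinduction $\BT(\mathbf J_g\,\num n\,x)\succeq x$ for all $n$. Hence $\BT(\mathbf J_g\,\num0)\succeq\BT(\I)$, and $\mathbf J_g\,\num0\eqob\I$ by Proposition~\ref{prop:hw}.

\begin{theorem}\label{th:converse}
A fully abstract reflexive cpo or locally finite model is hyperimmune and respects B\"ohm trees.
\end{theorem}
\begin{proof}
It respects B\"ohm trees by Proposition~\ref{prop:hw}. By induction on $k$, we have $(\Phi_g^k\bot)\,\num n=P^g_{n,k}$ for all $n$. Full abstraction and Proposition~\ref{prop:lfp} then give
\[
\I=\mathbf J_g\,\num0=\bigsqcup_k(\Phi_g^k\bot)\,\num0=\bigsqcup_kP^g_{0,k}.\qedhere
\]
\end{proof}

\section*{Conclusion}

The conclusion of \cite{Bre16} arranges the properties of K-models in a lattice. Several of its nodes are now identified. Respecting B\"ohm trees is the same as approximability, and for non-trivial models hyperimmunity is the same as full abstraction.

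The quasi-approximation property of \cite{Bre16} makes the denotation of a term depend only on its B\"ohm tree. By Theorem~\ref{th:bohm} it therefore implies approximability, although the two are described there as independent. For non-empty extensional K-models, the results of that paper then show that it too is equivalent to hyperimmunity. In general cpo-enriched categories, on the other hand, even full abstraction does not imply approximability (Example~\ref{ex:ideal}).

One case remains open: is a hyperimmune reflexive cpo approximable when the cpo is not continuous? By Theorem~\ref{th:cpo}, a positive answer would extend Theorem~\ref{th:main} to all reflexive cpos. Our proof uses continuity only to obtain the finitary points of Lemma~\ref{lem:finitary}.

\end{document}
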